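\documentclass[a4paper,11pt]{article}
\usepackage[top=3cm,bottom=3cm,left=2.5cm,right=2.5cm]{geometry}
\usepackage[T1]{fontenc}
\usepackage{lmodern,microtype}
\usepackage{amsmath,amssymb,amsthm,enumitem}
\usepackage[hidelinks]{hyperref}
\setlist{leftmargin=2.2em,itemsep=0.15em,topsep=0.25em}
\newtheorem{lemma}{Lemma}[section]
\newtheorem{theorem}[lemma]{Theorem}
\newtheorem{proposition}[lemma]{Proposition}
\newtheorem{corollary}[lemma]{Corollary}
\newtheorem{problem}[lemma]{Problem}
\newcommand{\F}{\mathcal F}
\newcommand{\step}[1]{\par\smallskip\emph{#1}}

\title{A shorter proof of the optimal $\chi$-bound for\\
$\{P_7,\text{diamond}\}$-free graphs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
The \emph{diamond} is $K_4$ minus an edge, and $P_7$ is the path with seven
vertices. Lan and Wang recently showed that $\chi(G)\le\omega(G)+3$ whenever
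$G$ has neither as an induced subgraph. We give a shorter, self-contained
proof. Its main new ingredient is that every such graph has a stable set
meeting all maximal cliques with at least four vertices.
\end{abstract}

\section{Introduction}

Graphs are finite and simple, and $\chi(G)$ and $\omega(G)$ are the chromatic
number and the clique number of $G$. A graph is \emph{$\mathcal H$-free} if
none of its induced subgraphs is isomorphic to a member of $\mathcal H$. As
usual, $P_t$, $C_t$ and $K_t$ are the $t$-vertex path, cycle and complete
graph, and the \emph{diamond} is $K_4$ minus an edge.

By a theorem of Gy\'arf\'as~\cite{Gyarfas}, the chromatic number of a
$P_t$-free graph is bounded in terms of $t$ and its clique number. The bound
becomes linear in $\omega$ when the diamond is also excluded~\cite{SR}, and
for short paths much more is known. Karthick and Mishra~\cite{KM} six-colored
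the $\{P_6,\text{diamond},K_4\}$-free graphs. For all
$\{P_6,\text{diamond}\}$-free graphs, Cameron, Huang and Merkel~\cite{CHM}
obtained $\chi\le\omega+3$, which Goedgebeur, Huang, Ju and
Merkel~\cite{GHJM} sharpened to $\chi\le\max\{6,\omega\}$. In 2020 Schiermeyer
raised the next case (see~\cite[Problem~1.2]{LW}).

\begin{problem}[Schiermeyer]
Is $\chi-\omega$ bounded on the class of $\{P_7,\text{diamond}\}$-free graphs?
\end{problem}

Chen, Wu and Xu~\cite{CWX} showed that $\chi\le\max\{3,\omega\}$ if $C_4$ is
excluded as well. Lan and Wang~\cite{LW} then solved the problem in full.

\begin{theorem}[Lan and Wang]\label{thm:main}
If $G$ is $\{P_7,\text{diamond}\}$-free, then $\chi(G)\le\omega(G)+3$.
\end{theorem}

Equality holds for the complement of the Schl\"afli graph~\cite{CHM}. In this
paper we give a simpler proof of Theorem~\ref{thm:main}, by way of the
following two statements.

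\begin{theorem}\label{thm:stable}
Every $\{P_7,\text{diamond}\}$-free graph has a stable set that meets every
maximal clique with at least four vertices.
\end{theorem}

\begin{theorem}\label{thm:six}
Every $\{P_7,\text{diamond},K_4\}$-free graph is six-colorable.
\end{theorem}

Theorem~\ref{thm:stable} appears to be new. Lan and Wang also reduce to clique
number three by deleting a stable set, but they find that set only in a minimal
counterexample. Their reduction combines a coloring argument for intersecting
four-cliques with a classification of the matchings among three or four
disjoint ones \cite[Lemmas~2.4--2.6 and~2.8--2.11, Sections~3 and~4]{LW}. We
replace it by one local lemma and one induction. The idea is to restrict each
clique to a list of usable vertices, subject to a condition that survives the
deletion of the neighborhood of an edge in a list. Two ingredients have
precedents: Lemma~\ref{lem:two} overlaps with \cite[Lemma~2.9]{LW}, and the
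exchange in Step~1 of Proposition~\ref{prop:system} occurs in
\cite[Lemma~2.6]{LW}.

For Theorem~\ref{thm:six} we keep the outline of~\cite[Section~5]{LW} and
shorten its three long arguments. In the rooted four-color lemma, only the
$K_4$-free case is now needed, and it is quick. In three-coloring the
non-neighbors of an edge, a count on one odd hole replaces the analysis of
palettes. Finally, we apply that three-coloring at a second edge. This lets us
treat five- and seven-holes together, with no enumeration of neighborhoods on
them and no construction of a new dominating triangle. The statements of
Lemmas~\ref{lem:good}--\ref{lem:four}, \ref{lem:outside}
and~\ref{lem:zero}, and Proposition~\ref{prop:three} for edges in triangles,
come from~\cite{LW}; further borrowings are marked where they occur. Everything
we use is proved below.

\section{Preliminaries and rooted paths}

From now on $G$ is $\{P_7,\text{diamond}\}$-free. We identify vertex sets with
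the subgraphs they induce, and ``a $P_t$'' always means an induced one. A
vertex \emph{sees} its neighbors. It \emph{contacts} a set if it has a neighbor
there, and \emph{misses} the set otherwise. It \emph{splits} an edge if it sees
exactly one end, and \emph{completes} the edge if it sees both. Two sets are
\emph{anticomplete} if they are disjoint and no edge joins them. We write
$N[X]$ for $X$ together with all vertices contacting it. An \emph{odd hole} is
an induced odd cycle of length at least five; in $G$ its length is five or
seven.

\subsection{Cliques and criticality}

The following facts are immediate from diamond-freeness, and we use them
without reference.
\begin{itemize}
\item A vertex outside a maximal clique has at most one neighbor in it. So if
two distinct maximal cliques contain $a$, deleting $a$ makes them anticomplete.
\item The common neighbors of two nonadjacent vertices form a stable set.
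\item If $\omega(G)\le3$, then at most one vertex completes any given edge, and
every neighborhood induces a graph of maximum degree at most one.
\end{itemize}
A graph is \emph{$k$-critical} if it has chromatic number $k$ and all its
proper induced subgraphs are $(k-1)$-colorable. Such a graph is connected, has
no cut vertex, and has minimum degree at least $k-1$. Every graph with
$\chi\ge k$ has a $k$-critical induced subgraph.

\subsection{Good roots}

For the rest of this section assume $\omega(G)\le3$. As in~\cite{LW}, a vertex
$v\notin X$ is called a \emph{root} on $X$. It \emph{starts a $P_t$ into $X$}
if it is an end of a $P_t$ whose other vertices lie in $X$, and it is
\emph{good} on $X$ if it starts no $P_4$ into $X$. Since $G$ is $P_7$-free, a
root that splits an edge anticomplete to $X$ starts no $P_5$ into $X$, and a
root that starts a $P_4$ into a set anticomplete to $X$ is good on $X$.

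\begin{lemma}\label{lem:good}
Let $v$ be a good root contacting a connected set $D$.
\begin{enumerate}[label=\textup{(\alph*)}]
\item $D\cup\{v\}$ is three-colorable.
\item If $T\subseteq D$ is a triangle, then $v$ sees one vertex of $T$, and the
other two miss $D\setminus T$.
\item If $D$ is triangle-free, then $v$ contacts every edge of $D$, and no root
adjacent to $v$ completes an edge of $D$.
\end{enumerate}
Consequently, if $D$ is triangle-free and not bipartite, each good root
contacting $D$ completes an edge of $D$, and these roots form a stable set.
\end{lemma}

\begin{proof}
Let $K$ be a component of $D\setminus N(v)$. Some $p\in D\cap N(v)$ contacts
$K$, and every such $p$ sees all of $K$, as $v$ is good. So $K$ is a vertex or
an edge, and in the second case $p$ is unique. This gives (b) and the first
part of (c). If a neighbor $v'$ of $v$ completes $hh'$ and $v$ sees $h$, then
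both $v$ and $h'$ complete $v'h$; this gives the second part. For (a), color
$D\cap N(v)$ with $1,2$, give color $3$ to $v$ and the one-vertex components,
and give each edge component the two colors not used on its vertex $p$. The
last assertion follows from (c), since a graph with a stable set meeting every
edge is bipartite.
\end{proof}

\subsection{Roots that start no five-vertex path}

\begin{lemma}\label{lem:root}
Let a root $r$ contact a connected set $D$ and start no $P_5$ into $D$.
\begin{enumerate}[label=\textup{(\alph*)}]
\item The vertices of $D\cap N(r)$ are good on $D\setminus N(r)$, and
$D\setminus N(r)$ is three-colorable.
\item If $D$ has minimum degree at least three, then every component of
$D\setminus N(r)$ is a triangle or is triangle-free.
\item If $D$ is a hole of length $2k+1\in\{5,7\}$, then $r$ does not miss three
consecutive vertices of $D$. In particular it has at least $k$ neighbors in
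$D$.
\end{enumerate}
\end{lemma}

\begin{proof}
A $P_4$ from a vertex of $D\cap N(r)$ into $D\setminus N(r)$ would extend to a
$P_5$ from $r$. This gives (c) and, with Lemma~\ref{lem:good}(a), also (a).
Suppose a component $K$ properly contains a triangle $T$, and let $t\in T$
contact $K\setminus T$. By Lemma~\ref{lem:good}(b), every vertex of
$D\cap N(r)$ contacting $K$ sees $t$, and the other two vertices of $T$ have
degree two in $D$. This proves (b).
\end{proof}

\begin{lemma}\label{lem:four}
If a root $r$ contacts a connected set $D$ and starts no $P_5$ into $D$, then
$D$ is four-colorable.
\end{lemma}

\begin{proof}
Suppose $J\subseteq D$ is $5$-critical. By Lemma~\ref{lem:root}(a), the set
$M=J\cap N(r)$ is nonempty, so that lemma applies to $J$. For a component $K$
of $J\setminus M$, let $M_K$ be the set of vertices of $M$ contacting $K$. As
$M$ has maximum degree at most one, it can be colored with $1,2$ so that any
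prescribed stable subset gets color $1$. A coloring of $M$ with $1,2$ extends
to $K$, using colors $1,\dots,4$, in each of these situations.
\begin{enumerate}[label=(\roman*)]
\item $K$ is bipartite.
\item $K$ is triangle-free and some color $i\in\{1,2\}$ occurs at most once on
$M_K$. Choose $p\in M_K$, of color $i$ if possible; use $3,4$ on $K\cap N(p)$
and $i$ on the stable set $K\setminus N(p)$.
\item $K$ is a triangle with a vertex whose neighbors in $M$ all have color
$1$.
\end{enumerate}
It suffices to color $M$ so that one of these holds for every $K$. Note that
for $p,q\in M$ and edges $e,f$ in different components,
\begin{equation}\label{eq:cross}
\text{if $p$ splits $e$ and misses $f$, and $q$ splits $f$ and misses $e$,
then $p$ sees $q$,}
\end{equation}
since otherwise $e,p,r,q,f$ form a $P_7$. Call a component \emph{odd} if it is
triangle-free and not bipartite. If $K$ is odd, then $M_K$ is stable and each
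of its vertices splits an edge of $K$.

Suppose first that $|M_K|\ge3$ for some odd $K$. Choose such a $K$ with $|M_K|$
largest, and give $M_K$ color $1$. If $K'$ is odd and
$M_{K'}\not\subseteq M_K$, there is $p\in M_K\setminus M_{K'}$. By
\eqref{eq:cross}, $p$ sees all of $M_{K'}\setminus M_K$, so this set is a
single vertex and (ii) holds. Now let $K'$ be a triangle. If (iii) fails, two
vertices $z,z'\in K'$ have neighbors $q,q'\in M\setminus M_K$, respectively.
Some $p\in M_K$ misses $\{q,q'\}$. By symmetry $p$ misses $z$, and so it misses
an edge of $K'$ at $z$, contrary to \eqref{eq:cross}.

Otherwise (ii) holds for all odd components under any coloring of $M$. The
neighbors in $M$ of a vertex of $J\setminus M$ form a stable set, so we can
arrange (iii) for one triangle component. Suppose there are two, $y_1y_2y_3$
and $z_1z_2z_3$. Each of their vertices has at least two neighbors in $M$. Let
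$p\in M$ see $y_1$; we may assume that it misses $z_2,z_3$. For $i=2,3$, choose
$q_i\in M$ seeing $z_i$ and not $p$. By \eqref{eq:cross}, $q_i$ sees $y_1$. Any
vertex of $M$ seeing $y_2$ or $y_3$ misses $z_2$ or $z_3$, and so sees $q_2$ or
$q_3$ by \eqref{eq:cross}. There are at least four such vertices, whereas
$q_2$ and $q_3$ each have at most one neighbor in $M$, a contradiction.
\end{proof}

\section{Cliques with at least four vertices}

In this section $\omega(G)$ is arbitrary. A \emph{large clique} is a maximal
clique with at least four vertices. A \emph{tail} of a large clique $R$ is an
induced path $x,p_1,p_2,p_3$ with $x\in R$ and $p_1\notin R$. It \emph{hits}
the vertices of $R$ that see $p_2$ or $p_3$. A tail hits at most two vertices,
and every other vertex of $R\setminus\{x\}$ extends it to a $P_5$.

\subsection{Two large cliques through a vertex}

\begin{lemma}\label{lem:two}
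Let $a$ lie in two large cliques, and let $y$ be a neighbor of $a$ in a large
clique $R$ not containing $a$. Then every tail of $R$ in $G\setminus N[a]$ hits
$y$.
\end{lemma}

\begin{proof}
Otherwise there is an induced path $a,y,x,p_1,p_2,p_3$ with $x\in R$. Put
$P=\{p_1,p_2,p_3\}$. Let $R_1,R_2$ be distinct large cliques through $a$ with
$y\notin R_2$. Choose triangles $B\subseteq R_1\setminus\{a\}$ and
$C\subseteq R_2\setminus\{a\}$, with $y\in B$ if $y\in R_1$.

The following remarks exclude the chords of the paths below. The sets $B$ and
$C$ are anticomplete, and $y$ misses $C$. If $y\notin B$, then $y$ misses $B$;
if $y\in B$, then $B\setminus\{y\}$ is anticomplete to $R\setminus\{y\}$. Each
vertex of $P\cup(R\setminus\{y\})$ has at most one neighbor in each of $B,C$,
and each vertex of $C$ has at most one in $R$. Also, as the given path does not
extend to a $P_7$,
\begin{equation}\label{eq:dom}
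\text{every vertex of $C$ contacts $P\cup\{x\}$, and so does every vertex of
$B$ if $y\notin B$.}
\end{equation}

\step{Case 1: some $d\in R\setminus\{x,y\}$ misses $P$.}
If $c\in C$ has $p_1$ as its only neighbor in $P$, then $c$ sees $d$, because
of $d,y,a,c,p_1,p_2,p_3$; likewise with $p_3$ in place of $p_1$. So the edges
between $C$ and $P$ are not a perfect matching, and some $c_0\in C$ misses $P$.
By \eqref{eq:dom}, $c_0$ sees $x$, and hence misses $d$. In the same way some
$b_0\in B$ misses $P$ and sees $x$ (take $b_0=y$ if $y\in B$). Write
$B=\{b_0,b,b'\}$.

Suppose some $c\in C$ sees $p_i$ and not $p_j$, where $\{i,j\}=\{2,3\}$. As
$b,b_0,x,c_0,c,p_i,p_j$ is not a $P_7$, $b$ contacts $p_2p_3$, and so does
$b'$. Hence both split this edge. We may assume that $b$ misses $d$. If $b$
sees $p_k$, where $\{k,l\}=\{2,3\}$, then $p_l,p_k,b,a,c_0,x,d$ is a $P_7$.

So no vertex of $C$ splits $p_2p_3$. By \eqref{eq:dom}, $C=\{c_0,c,c'\}$, where
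$c$ and $c'$ have neighborhoods $\{p_1\}$ and $\{p_2,p_3\}$ in $P$. Then $d$
sees $c$ and misses $c'$. The sequence $b,b_0,x,p_1,c,c',p_3$ shows that $b$,
and likewise $b'$, sees $p_1$ or $p_3$; say $b$ sees $p_1$ and $b'$ sees $p_3$.
Now $c',p_3,b',b,p_1,x$ extends to a $P_7$, by $d$ if $y\in B$ and by $y$
otherwise.

\step{Case 2: there is no such $d$.}
Then $R=\{y,d_1,d_2,d_3\}$, where $d_1=x$ and $p_i$ is the only neighbor of
$d_i$ in $P$. The path $a,y,d_3,p_3,p_2,p_1$ is induced too, so \eqref{eq:dom}
also holds with $d_3$ in place of $x$. No vertex outside $R$ sees both $d_1$
and $d_3$. Therefore $C=\{c_1,c_2,c_3\}$, where $p_i$ is the only neighbor of
$c_i$ in $P$.

If $y\notin B$, we label $B=\{b_1,b_2,b_3\}$ in the same way. Suppose $d_1$
misses $b_3$ and $c_3$. It cannot see both $b_1$ and $c_1$, as $p_1$ does, so
by symmetry it misses $c_1$; then $y,d_1,p_1,c_1,c_3,p_3,b_3$ is a $P_7$. Thus
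we may assume that $d_1$ sees $c_3$. If it sees $b_2$, then
$p_3,b_3,b_2,d_1,p_1,c_1,c_2$ is a $P_7$. If not, then $y,d_1,c_3,c_2,p_2,b_2$
extends to a $P_7$ by a vertex of $\{b_1,b_3\}$ missing $d_1$.

Hence $B=\{y,b,b'\}$. The configuration now has two symmetries: exchanging the
indices $1$ and $3$, and exchanging $(a,c_1,c_2,c_3)$ with $(y,d_1,d_2,d_3)$.
Suppose $b$ misses $p_1$ and $p_3$. By $b,y,d_1,p_1,c_1,c_3,p_3$, the vertex
$d_1$ sees some $c\in\{c_1,c_3\}$. Symmetrically $d_3$ sees the other one,
$c'$, so $d_2$ misses both. According as $b$ misses or sees $p_2$, we get the
$P_7$
\[
b,y,d_2,p_2,p_1,c_1,c_3\qquad\text{or}\qquad b',b,p_2,d_2,d_1,c,c'.
\]
So each of $b,b'$ sees $p_1$ or $p_3$, and by symmetry $p_1$ is the only
neighbor of $b$ in $P$. The sequences
\[
p_3,d_3,y,b,p_1,c_1,c_2\qquad\text{and}\qquad d_3,y,b,p_1,p_2,c_2,c_3
\]
show that $d_3$ contacts both $\{c_1,c_2\}$ and $\{c_2,c_3\}$. Thus $d_3$ sees
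$c_2$, and symmetrically $c_3$ sees $d_2$. But then $b',b,p_1,d_1,d_2,c_3,c_2$
is a $P_7$.
\end{proof}

\subsection{Stable transversals}

A \emph{system} is a pair $(U,\F)$, where $U\subseteq V(G)$ and $\F$ is a set
of large cliques, such that
\begin{center}
for each $R\in\F$, every tail of $R$ contained in $U$ hits every vertex of
$R\setminus U$.
\end{center}
The \emph{list} of $R\in\F$ is $R\cap U$, and a \emph{solution} is a stable
subset of $U$ meeting every list. Since a tail hits at most two vertices, tails
contained in $U$ obey the following rule.
\begin{enumerate}[label=$(\ast)$]
\item A clique whose list has one vertex has no tail. If the list has two
vertices, no tail of the clique hits either of them.
\end{enumerate}
Theorem~\ref{thm:stable} is the case $U=V(G)$ of the next proposition.

\begin{proposition}\label{prop:system}
A system in which every list has at least two vertices has a solution.
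\end{proposition}

\begin{proof}
Let $(U,\F)$ be a counterexample with $|\F|$ minimum. We may assume that $U$ is
the union of the lists. Then $U$ is connected, since its components can be
solved separately.

\step{Step 1. If a system $(U',\F')$ with $|\F'|<|\F|$ has no solution, then it
has an empty list, or two lists $\{p\},\{q\}$ with $p$ adjacent to $q$.}

We may assume that $\F'$ is inclusion-minimal with no solution, and that no
list is empty. By the choice of $\F$, some list is a single vertex $p$. Let $S$
be a solution for the other lists, and extend $(S\setminus N(p))\cup\{p\}$ to a
maximal stable subset $T$ of $U'$. Some list $L$ is disjoint from $T$, so its
vertex $q$ in $S$ sees $p$. If $L$ had another vertex $t$, then $t$ would have
a neighbor $z\in T$. As $p$ and $z$ lie outside the clique of $L$, the path
$p,q,t,z$ would be a tail, contrary to~$(\ast)$. Hence $L=\{q\}$.

\step{Step 2. No vertex of $U$ lies in two members of $\F$.}

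Suppose $a$ does. Delete $N[a]$ from $U$, and discard the cliques containing
$a$. By Lemma~\ref{lem:two} the result is a system. It has no solution, for
otherwise we could add $a$ to it. Each remaining list has lost at most one
vertex. So Step~1 gives lists $\{p,p'\}$ and $\{q,q'\}$ of $(U,\F)$ such that
$p$ sees $q$, while $a$ sees $p',q'$ and misses $p,q$. The tail $q,p,p',a$ hits
$q'$, contrary to~$(\ast)$.

\step{Step 3. Any two vertices $a,b$ of a list lie on an induced six-cycle
$a,p',p,q,q',b$ in which $\{p,p'\}$ and $\{q,q'\}$ are lists.}

Let $a,b\in R\in\F$. Put $U'=U\setminus N[\{a,b\}]$ and
$\F'=\F\setminus\{R\}$. By Step~2, a vertex deleted from another list splits
$ab$, and so starts no $P_5$ into $U'$. Thus $(U',\F')$ is a system, and as
before it has no solution. Each of its lists has lost at most one neighbor of
$a$ and one of $b$. We apply Step~1.

Suppose a list has become empty. It was then $\{a',b'\}$, with edges $aa'$ and
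$bb'$. By minimality $(U,\F')$ has a solution $S$, which avoids $R$; say
$a'\in S$. Since $b$ cannot be added to $S$, it has a neighbor $z\in S$. The
tail $a',a,b,z$ hits $b'$, contrary to~$(\ast)$.

So the lists of two cliques $R_p,R_q$ have shrunk to adjacent vertices $p,q$.
Let $p'$ be another vertex of $R_p\cap U$; by symmetry it sees $a$. Some
$q'\in R_q\setminus\{q\}$ is not hit by the tail $q,p,p',a$. Then $q'\in U$, so
$q'$ sees $b$, and $a,p',p,q,q',b$ is an induced cycle. Suppose $R_p\cap U$ has
a third vertex $p''$. It sees $b$, and the same argument gives
$q''\in R_q\cap U$ seeing $a$ and missing $p''$. As $|R_p\cap U|=3$, there is
$v\in R_p\setminus U$. The tails $p',a,b,q'$ and $p'',b,a,q''$ both hit $v$, so
$v$ sees $q'$ and $q''$. Hence $v\in R_q$, and $q$ has two neighbors $p,v$ in
$R_p$, which is impossible. So $|R_p\cap U|=2$, and symmetrically
$|R_q\cap U|=2$.

\step{Step 4. $U$ is bipartite.}

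By Step~3 some list has two vertices. Applying Step~3 to that list gives an
induced cycle $H=h_0h_1\cdots h_5$ in which $\{h_0,h_1\}$, $\{h_2,h_3\}$ and
$\{h_4,h_5\}$ are lists. All six vertices play the same role.

Let $w\in U\setminus H$ see $h_0$; it then misses $h_1$. If $w$ saw $h_2$,
$h_3$ or $h_4$, then $h_0,w,h_2,h_3$ or $h_0,w,h_3,h_2$ or $h_4,w,h_0,h_1$
would violate~$(\ast)$. The clique with list $\{h_2,h_3\}$ has at least two
vertices outside $U$, and one of them, $v$, misses $h_0$. For each neighbor
$z\ne h_1$ of $h_0$ in $U$, the tail $h_2,h_1,h_0,z$ hits $v$, so $z$ sees $v$.
These vertices $z$ therefore form a stable set. In particular, $h_0$ is the
only neighbor of $w$ on $H$.

Now let $w'\in U\setminus H$ see $w$. It misses $h_0$, by the stability just
shown. Neither of
\[
w',w,h_0,h_1,h_2,h_3,h_4\qquad\text{and}\qquad w',w,h_0,h_5,h_4,h_3,h_2
\]
is a $P_7$, and $w'$ has at most one neighbor on $H$, so $w'$ sees $h_2$, $h_3$
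or $h_4$. The tails $h_0,w,w',h_2$ and $h_4,w',w,h_0$ would violate~$(\ast)$,
so $w'$ sees $h_3$. By symmetry and connectedness, every vertex of
$U\setminus H$ has exactly one neighbor on $H$, and for adjacent vertices these
neighbors are opposite on $H$. Hence the two-coloring of $H$ extends to $U$.

Each color class of $U$ meets every list, and so is a solution. This
contradiction proves the proposition.
\end{proof}

\section{Clique number three}

In this section we prove Theorem~\ref{thm:six}. Suppose it fails, and let $G$
be $7$-critical with $\omega(G)\le3$.

\subsection{Anticomplete sets}

The proofs in this subsection follow \cite[Lemmas~5.1 and~5.2]{LW}.

\begin{lemma}\label{lem:outside}
If $D$ is connected and $|D|\ge2$, then $G\setminus N[D]$ is four-colorable.
\end{lemma}

\begin{proof}
As $G$ has no cut vertex, at least two vertices of $N[D]\setminus D$ contact
any given component. One of them does not see all of $D$, and so splits an edge
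of $D$. Apply Lemma~\ref{lem:four} to this root.
\end{proof}

\begin{lemma}\label{lem:zero}
No odd hole is anticomplete to a four-vertex path, induced or not.
\end{lemma}

\begin{proof}
Let $H$ be an odd hole, and suppose a component $D$ of $G\setminus N[H]$
contains such a path. Partition $N[D]\setminus D$ into the set $S$ of roots
good on $D$ and the rest, $S'$. The vertices of $S'$ contact $H$ and are good
on $H$, so $S'$ is stable. Both $D$ and $G\setminus N[D]$ are four-colorable by
Lemma~\ref{lem:outside}. Hence $S\ne\emptyset$, and $D$ is three-colorable by
Lemma~\ref{lem:good}.

The set $S$ is bipartite. Indeed, if $D$ has a triangle, then $S$ lies in the
neighborhood of one vertex by Lemma~\ref{lem:good}(b). Otherwise, by
Lemma~\ref{lem:good}(c), the members of $S$ that complete an edge of $D$ are
isolated in $S$, and any other member sees exactly one side of a bipartition of
$D$. Each side has at least two vertices, so members seeing the same side are
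nonadjacent.

Use colors $5,6$ on $S$, color $4$ on $S'$, and $1,2,3$ on $D$. A component of
$G\setminus N[D]$ contacted by $S'$ has a good root, and takes colors $1,2,3$.
The other components take $1,2,3,4$. This six-colors $G$, a contradiction.
\end{proof}

\subsection{Three colors on the non-neighbors of an edge}

\begin{proposition}\label{prop:three}
For every edge $bc$, the graph $G\setminus N[\{b,c\}]$ is three-colorable.
\end{proposition}

The choice of roots below, Step~1, and the exclusion of triangles in Step~3 are
taken from \cite[Lemma~5.3 and Theorem~5.4]{LW}.

\begin{proof}
Suppose a component $D$ contains a $4$-critical graph $J$. By
Lemma~\ref{lem:outside}, $D$ and $G\setminus N[D]$ are four-colorable, so
$N[D]\setminus D$ contains an odd cycle. Put $B=N(b)\setminus N[c]$ and
$C=N(c)\setminus N[b]$. A vertex completing $bc$ misses $B\cup C$, so the cycle
lies in $B\cup C$. By symmetry it has an edge $uv$ inside $B$. Let $r$ and $s$
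be the other neighbors of $u$ and $v$, respectively, on the cycle. Then
$r,s\in C$, the vertex $r$ misses $v$, and $s$ misses $u$. So the pairs $(u,r)$
and $(v,s)$ play symmetric roles.

None of these four roots starts a $P_5$ into $D$. The sets $J_u=J\cap N(u)$ and
$J_v=J\cap N(v)$ are nonempty by Lemma~\ref{lem:root}(a), and disjoint because
$b$ completes $uv$. The vertices of $J_v$ are good on $J\setminus J_v$, and so
is $r$, in view of the path $r,c,b,v$. Since $J$ has no cut vertex and is not
three-colorable, Lemma~\ref{lem:good}(a) shows that
\begin{equation}\label{eq:two}
\text{each component of $J\setminus J_v$ is contacted by at least two vertices
of $J_v$,}
\end{equation}
and likewise for $J_u$.

\step{Step 1. $J\setminus J_v$ and $J\setminus J_u$ are triangle-free.}

By Lemma~\ref{lem:root}(b), a triangle $T$ in $J\setminus J_v$ is a whole
component. It is then not a component of $J\setminus J_u$, so $u$ sees some
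$p\in T$. Let $K$ be the component of $J\setminus J_u$ containing the edge
$T\setminus\{p\}$. Only $p$ completes this edge, so $K$ is not a triangle and
hence is triangle-free. A vertex of $J_u$ contacting $K$ therefore contacts
$T\setminus\{p\}$. It lies in $T\cup J_v$, and so equals $p$. This contradicts
\eqref{eq:two} for $J_u$.

\step{Step 2. $J\setminus J_v$ and $J\setminus J_u$ are bipartite.}

Let $H$ be an odd hole in $J\setminus J_v$. By Lemma~\ref{lem:zero}, applied to
$r,c,b,v$ and to $y,v,b,c$, the root $r$ and every $y\in J_v$ contact $H$. All
are good on $H$, so they are pairwise nonadjacent and contact every edge of
$H$. Index $H$ cyclically so that $r$ completes $h_0h_1$. Then $r$ misses
$h_{-1}$ and $h_{-3}$. If $y\in J_v$ misses $h_0$, then it sees $h_{-1}$, and it
misses $h_{-3}$ because $r,h_0,h_{-1},y,h_{-3}$ is not a $P_5$. Thus $y$
completes $h_{-1}h_{-2}$. Otherwise $y$ misses $h_1$, and symmetrically
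completes $h_2h_3$. Hence $|J_v|\le2$.

By \eqref{eq:two} and Step~1, $J_v=\{y_1,y_2\}$, and both vertices contact
every edge of $J\setminus J_v$. Give $y_i$ color $i$. Give each other vertex of
$J$ a color $i$ such that it misses $y_i$, or color $3$ if it sees both. This
three-colors $J$, a contradiction.

\step{Step 3. An odd hole with four roots.}

By Step~2, $J_u$ is not stable. Let $e$ be an edge in $J_u$, and let $K$ be the
component of $J\setminus J_v$ containing it. Since $r$ sees $u$, it misses $e$,
and so misses $K$ by Lemma~\ref{lem:good}(c). Let $f$ be any vertex of $J_v$
contacting $K$. It splits $e$; write $e=x_1x_2$, where $f$ sees $x_1$. Then $f$
sees $r$, since $r,c,b,v,f,x_1,x_2$ is not a $P_7$.

From each edge in $J_v$ choose one end that misses $r$, and let $P$ be the set
of chosen ends. Both $P$ and $J_v\setminus P$ are stable. Hence
$(J\setminus J_v)\cup P$ has an induced odd cycle $H$, which meets $P$ by
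Step~2. No vertex of $P$ contacts $K$, so $H$ is anticomplete to $K$.

Suppose $H$ is a triangle $pxz$ with $p\in P$. By Step~1 we may assume that $u$
sees $x$. The neighbor $q$ of $p$ in $J_v$ misses $xz$, and so misses the
component of $J\setminus J_v$ containing $xz$. Thus a neighbor $w\ne p$ of $q$
in $J$ misses $H$. Now $u,x,p,q,w$ or $u,w,q,p,z$ is a $P_5$ into $D$, which is
impossible.

So $H$ is an odd hole. The neighbors of $v$ on $H$ form the nonempty stable set
$H\cap P$, so $v$ starts a $P_4$, say $v,p,h,h'$, into $H$. The sequences
\[
r,c,b,v,p,h,h'\qquad\text{and}\qquad x_2,x_1,f,v,p,h,h'
\]
show that $r$ and $f$ contact $H$. So does $u$, for otherwise $u,x_1,f$ and an
edge of $H$ split by $f$ form a $P_5$. None of $u,v,r,f$ starts a $P_5$ into
$H$ (recall that $f$ splits $e$), so Lemma~\ref{lem:root}(c) applies to all
four.

\step{Step 4. Counting neighbors.}

Let $|H|=2k+1$. Each of $u,v,r$ has at least $k$ neighbors on $H$. Both $u$ and
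$r$ miss $P$, and they have at most one common neighbor. So $3k-1\le2k+1$,
which forces $k=2$ and equality throughout. We can thus write
$H=h_0h_1h_2h_3h_4$ so that the neighborhoods of $v,u,r$ on $H$ are
$\{h_0,h_2\}$, $\{h_1,h_4\}$ and $\{h_1,h_3\}$, respectively.

Since $u$ completes $rh_1$, the vertex $f$ misses $h_1$. If it also missed
$h_2$, it would see $h_0$ and $h_3$, and $u,h_1,h_0,f,h_3$ would be a $P_5$. So
$f$ sees $h_2$. By \eqref{eq:two} there are two choices for $f$, but $h_2$ has
at most one neighbor in $J_v$, a contradiction.
\end{proof}

\begin{corollary}\label{cor:rich}
Let $bc$ be an edge, $B=N(b)\setminus N[c]$ and $C=N(c)\setminus N[b]$. Then
$B\cup C$ is not three-colorable. In particular, no stable set meets all edges
inside $B$ and all edges inside $C$.
\end{corollary}

\begin{proof}
Otherwise use three colors on $B\cup C$ and the possible common neighbor of $b$
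and $c$. By Proposition~\ref{prop:three}, three more colors suffice for the
rest of $G$.
\end{proof}

\subsection{A triangle with fewest non-neighbors}

The extremal triangle and the hole below are those of
\cite[Theorem~5.7]{LW}, and the paths in Steps~2 and~3 are adapted from
\cite[Lemma~5.6]{LW}. The use of Corollary~\ref{cor:rich} at a second edge, in
Step~4, is new.

\begin{proof}[Proof of Theorem~\ref{thm:six}]
By Corollary~\ref{cor:rich}, $G$ has a triangle. Choose a triangle
$Q=\{a,b,c\}$ for which $Z=G\setminus N[Q]$ is smallest. Let $A,B,C$ be the
sets of neighbors of $a,b,c$ outside $Q$. By Proposition~\ref{prop:three}, $Z$
can be partitioned into stable sets $Z_1,Z_2,Z_3$. If $A\cup Z_1$, $B\cup Z_2$
and $C\cup Z_3$ were all bipartite, we could add $b,c,a$ to them in this order
and six-color $G$. So we may assume that $A\cup Z_1$ contains an induced odd
cycle $H$. It has an edge $rs$ inside $A$. The other neighbors $y$ of $r$ and
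$x$ of $s$ on $H$ are distinct and lie in $Z_1$. Thus $H$ is an odd hole, which
we index so that
\[
(h_{-1},h_0,h_1,h_2)=(y,r,s,x).
\]
In this proof a \emph{root} is a vertex of $B\cup C$. No root starts a $P_5$
into $H$. Two adjacent roots, both in $B$ or both in $C$, are \emph{mates};
their only common neighbor is $b$ or $c$. We may exchange $(b,B)$ with $(c,C)$,
and we may \emph{reflect}, exchanging $(r,y)$ with $(s,x)$.

\step{Step 1. Every root contacts $H$.}

Suppose $v\in B$ misses $H$. By Lemma~\ref{lem:zero}, every $w\in C$ contacts
$H$. If $w$ misses $v$, it is good on $H$, because of $w,c,b,v$. Form a set $W$
by choosing from each edge in $C$ one end that misses $v$. Both $W$ and
$C\setminus W$ are stable.

Let $p\in B$ see $w\in W$. Then $p$ contacts $H$, for otherwise the mate of $w$
would be good on $H$ as well, contrary to Lemma~\ref{lem:good}. By
Lemmas~\ref{lem:good}(c) and~\ref{lem:root}(c), $p$ completes no edge of $H$
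and misses no three consecutive vertices. Since $|H|\in\{5,7\}$, it misses
exactly one edge of $H$. This must be an edge completed by $w$, so $p$
determines $w$. Consequently, on any cycle in $B\cup W$, exactly every third
vertex lies in $W$, and the length is at least six. So $B\cup W$ has no cycle
of length three, five or seven, and is bipartite. Then $B\cup C$ is
three-colorable, contrary to Corollary~\ref{cor:rich}.

\smallskip
It follows that no root misses three consecutive vertices of $H$. Let $X$ be
the set of roots missing $rs$; each of them sees $x$ and $y$. Let $Y$ be the
set of vertices of $Z$ contacting $rs$. The non-neighbors of the triangle $ars$
form the set $X\cup(Z\setminus Y)$, so the choice of $Q$ gives
\begin{equation}\label{eq:XY}
|X|\ge|Y|\ge2.
\end{equation}
Moreover, the sequence $y,p,x,s,a,c,v$ shows that
\begin{equation}\label{eq:join}
\text{if $p\in B$ sees $x,y$ and misses $s$, and $v\in C$ misses $s,x,y$, then
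$p$ sees $v$.}
\end{equation}
The same holds with $B$ and $C$ exchanged.

\step{Step 2. Let $u,v$ be adjacent roots that both see $r$. Then one is in $B$
and one in $C$, both miss $s$ and $y$, and exactly one of them, say $u$, sees
$x$. If $v$ has a mate, then this mate sees $x$, and $u$ has no mate.}

Only $r$ completes $uv$, so $u,v$ are not mates and do not both see $x$. They
miss $s$ and $y$ because $N(r)$ has maximum degree one. If both missed $x$,
both would see $h_3$. This proves the first assertion. Say $u\in B$ and
$v\in C$, and let $\bar v$ be the mate of $v$. It misses $r$ and $u$. It sees
$s$, since otherwise it is in $X$ and $s,a,b,u,v,\bar v,y$ is a $P_7$.

Suppose $\bar v$ misses $x$. Going along $H$, we find in turn that $v$ sees
$h_3$, that $\bar v$ sees $h_4$ and, if $|H|=7$, that $v$ sees $h_5$ and
$\bar v$ sees $h_6$. So $\bar v$ sees $y$. A vertex $p\in X\cap B$ would see
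$v$ by \eqref{eq:join}, and $a,c,\bar v,y,p,x,u$ would be a $P_7$. Hence
$X\subseteq C$. Each $p\in X$ now sees $u$, because of $a,b,u,v,\bar v,y,p$,
and so completes $ux$. This contradicts \eqref{eq:XY}.

Thus $\bar v$ completes $sx$. A mate $\bar u$ of $u$ would miss $r,x,v$, hence
see $s$, and hence miss $\bar v$. Then $x,\bar v,v,r,a,b,\bar u$ would be a
$P_7$.

\step{Step 3. $Y=\{x,y\}$ and, after possibly exchanging $B$ and $C$, no vertex
of $B$ sees both $r$ and $x$, and no vertex of $C$ sees both $s$ and $y$.}

By Step~2, the roots that see $r$ and have a mate form a stable set. So by
Corollary~\ref{cor:rich}, some pair of mates $k,l$ misses $r$; say $k,l\in B$.
They have no common neighbor on $H$, so we may assume that $l\in X$, while $k$
sees $s$ and misses $x,y$. The sequences
\[
c,a,s,k,l,y,p\qquad\text{and}\qquad c,a,r,p,x,l,k
\]
show, respectively, that $X\cap B=\{l\}$ and that no $p\in B$ sees both $r$ and
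$x$. By reflection there are mates $k',l'$ such that $l'\in X$ and $k'$ sees
$r$. As $k'\ne k$, we have $l'\ne l$, so $l'\in C$. Therefore $X\cap C=\{l'\}$,
and no vertex of $C$ sees both $s$ and $y$. Now \eqref{eq:XY} gives
$Y=\{x,y\}$.

\step{Step 4. The edge $rs$ violates Corollary~\ref{cor:rich}.}

Put $B'=N(r)\setminus N[s]$ and $C'=N(s)\setminus N[r]$. By Step~3, all their
vertices are roots, except for $y\in B'$ and $x\in C'$. By Steps~2 and~3, each
edge of $B'\setminus\{y\}$ has one end in $B$, and this end misses $s,x,y$. Let
$I_r$ be the set of these ends. By Step~3 and the reflection of Step~2, each
edge of $C'\setminus\{x\}$ has one end in $B$, and this end sees $y$ and misses
$x$. Let $I_s$ be the set of these ends.

Each of $I_r,I_s$ is stable. There is no edge between them, since by Step~2 the
mate of a vertex of $I_r$ sees $x$. If $y$ has a neighbor $g$ in $B'$, then $g$
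completes $ry$, and so misses $I_r\subseteq N(r)$ and $I_s\subseteq N(y)$. Let
$I$ consist of $I_r\cup I_s$ and of $g$, if it exists. Then $I$ is stable, and
meets every edge inside $B'$ or $C'$ except for at most one edge $xg'$ in $C'$.

By Corollary~\ref{cor:rich}, this edge exists and neither of its ends can be
added to $I$. As $x$ misses $I_r\cup I_s$, the vertex $g$ exists and sees $x$.
So $g\in C$ by Step~3. By \eqref{eq:join}, $g$ sees every vertex of $I_r$, and
hence $I_r=\emptyset$. But $g'$ completes $sx$, so it misses
$I_s\subseteq N(s)$ and $g\in N(x)$. Thus $g'$ can be added to $I$, a
contradiction.
\end{proof}

\section{Proof of Theorem~\ref{thm:main}}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
We use induction on $\omega(G)$; the case $\omega(G)\le1$ is trivial.

For $\omega(G)=2$ the bound $\chi(G)\le5$ is known~\cite{GHM}, and follows from
the path argument of Gy\'arf\'as~\cite{Gyarfas}. Suppose $D_0$ is a component
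with $\chi(D_0)\ge6$, and take $v_0\in D_0$. Neighborhoods are stable. So for
$i=0,1,2,3$ we can choose a component $D_{i+1}$ of $D_i\setminus N[v_i]$ with
$\chi(D_{i+1})\ge5-i$, and a neighbor $v_{i+1}\in D_i$ of $v_i$ that contacts
$D_{i+1}$. Then $v_4$ splits an edge of $D_4$, and this edge extends
$v_0,\dots,v_4$ to a $P_7$.

The case $\omega(G)=3$ is Theorem~\ref{thm:six}. If $\omega(G)\ge4$,
Theorem~\ref{thm:stable} gives a stable set $S$ with
$\omega(G\setminus S)=\omega(G)-1$, and so
$\chi(G)\le\chi(G\setminus S)+1\le\omega(G)+3$.
\end{proof}

\end{document}
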